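# Lower semicontinuity of porous medium supersolutions without iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avelin and Lukkari proved that a nonnegative weak supersolution of $u_t=\Delta u^m$, $m>1$, agrees with its lower semicontinuous regularization at every Lebesgue point. Their proof and Liao's later one both rest on De Giorgi iteration. We give a short proof with no iteration and no cutoff functions. We test the equation with the amount by which $u^m$ falls below a descending paraboloid. The ordinary Sobolev inequality then shows that this deficit, if initially small, vanishes after a short time.

## 1. Introduction

### The theorem

Let $N\ge1$ and $m>1$, and let $\mathcal O\subset\mathbb R^N\times\mathbb R$ be open, for instance $\mathcal O=\Omega\times(t_1,t_2)$. A measurable function $u\ge0$ is a *weak supersolution* in $\mathcal O$ if $u^m$ and its spatial gradient $\nabla u^m$ belong to $L^2_{\rm loc}(\mathcal O)$ and

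$$
\iint\big(-u\,\partial_t\varphi+\nabla u^m\cdot\nabla\varphi\big)\,dx\,dt\ge0 \tag{1}
$$

for all nonnegative $\varphi\in C_c^\infty(\mathcal O)$. Since $u\le 1+u^m$ is locally square integrable, mollification extends (1) to all nonnegative $\varphi\in H^1(\mathbb R^{N+1})$ with compact support in $\mathcal O$.

For $z=(x,t)$ write

$$
Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r^-(z)=B_r(x)\times(t-r^2,t),
$$

$$
u_*(z)=\operatorname*{ess\,lim\,inf}_{z'\to z}u(z')=\lim_{r\to0}\ \operatorname*{ess\,inf}_{Q_r(z)}u .
$$

As in [AL, Section 5], a point $z$ with $u(z)<\infty$ is a *Lebesgue point* of $u$ if the mean of $|u-u(z)|$ over $Q_r(z)$ tends to $0$ as $r\to0$.

**Theorem** (Avelin–Lukkari [AL, Theorems 1.1 and 5.1]). *Let $u\ge0$ be a weak supersolution in $\mathcal O$. Then $u(z)=u_*(z)$ at every Lebesgue point $z$ of $u$, or of $u^m$, with $u(z)<\infty$. In particular, $u_*$ is a lower semicontinuous representative of $u$.*

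No boundedness, strict positivity or time continuity of $u$ is assumed.

### Previous proofs

Kuusi [K] proved the corresponding result for equations of $p$-parabolic type, using a supremum estimate for subsolutions. Avelin and Lukkari [AL] adapted his argument to the porous medium equation by running a De Giorgi iteration directly on $(M-u^m)_+$.

The simplest earlier proof I know is due to Liao [L]. He shows by a short argument that semicontinuity follows from a De Giorgi type lemma [L, Theorem 2.1]. The work lies in that lemma. It is derived in [L, Section 2.2] from a Caccioppoli inequality, by iteration over sequences of levels, cylinders and cutoff functions. This scheme remains in use in recent work such as [ACC].

### What is new

The contribution is the proof. The Caccioppoli inequality, the parabolic Sobolev embedding, the iteration and the fast geometric convergence lemma are all replaced by one chain of inequalities for two functions of time:

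$$
\int_s^1D(t)\,dt\ \le\ E(s)\ \le\ S\,D(s)^{\frac{N+3}{N+2}} .
$$

The first inequality comes from one test function. The second is a one-line application of the Hölder and Sobolev inequalities.

No result about parabolic equations is used. Apart from elementary properties of Lebesgue and Sobolev spaces, we need two textbook facts.

* **Sobolev's inequality.** Let $B$ be the unit ball of $\mathbb R^N$ and $q=2+4/N$. There is $S=S(N)$ such that $\|f\|_{L^q(B)}\le S\|\nabla f\|_{L^2(B)}$ for all $f\in H^1_0(B)$.
* **Lebesgue's differentiation theorem.** Almost every point is a Lebesgue point of a locally integrable function. This holds on the line. It also holds for the cylinders $Q_r(z)$, which are the balls of a metric for which Lebesgue measure is doubling [H, Chapters 1–2].

## 2. A descending paraboloid

Put

$$
Q=B\times(0,1),\qquad \Lambda=2Nm+1,\qquad \psi(x,t)=1-|x|^2-\Lambda t .
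$$

**Lemma.** *There is $c=c(N)>0$ with the following property. If $u\ge0$ is a weak supersolution in $Q$, $0<\tau<1$, and*

$$
\int_0^\tau\!\!\int_B(1-u)_+\,dx\,dt\le c\,\tau^{N+4}, \tag{2}
$$

*then $u^m\ge\psi$ almost everywhere in $B\times(\tau,1)$.*

**Proof.** Let $\ell=(\psi_+)^{1/m}\le1$, and define on $Q$

$$
w=(\psi-u^m)_+,\qquad g=(\ell-u)_+,\qquad H=\int_u^\infty(\psi-\xi^m)_+\,d\xi .
$$

The function $\xi^m$ is $m$-Lipschitz on $[0,1]$. The integrand in $H$ is at most $w$, and it vanishes outside an interval of length $g$. Hence

$$
w\le mg,\qquad 0\le H\le wg\le g\le(1-u)_+\le1 . \tag{3}
$$

Since $u\ge0$, the functions $w$, $g$ and $H$ vanish where $\psi\le0$. In particular $w(\cdot,t)\in H_0^1(B)$ for almost every $t$. Moreover, for $s>0$ the function $w\mathbf 1_{\{t>s\}}$ is supported in

$$K_s=\{t\ge s,\ \psi\ge0\},$$

which is a compact subset of $Q$. Set

$$
E(t)=\int_BH\,dx,\qquad D(t)=\int_B\big(|\nabla w|^2+g\big)\,dx,\qquad Y(s)=\int_s^1D(t)\,dt .
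$$

Then $E$ is bounded and $Y(s)<\infty$ for $s>0$.

**Step 1: $Y(s)\le E(s)$ for almost every $s\in(0,1)$.**

For smooth $u$ one has $w\,\partial_tu=-\partial_tH-\Lambda g$. We use a finite-difference version of this identity, which needs no smoothness.

Let $s$ be a Lebesgue point of $E$ and let $0<h<s/2$. For $t>s$ write $u^-(x,t)=u(x,t-h)$ and $H^-(x,t)=H(x,t-h)$. We have $\psi(x,t-h)=\psi(x,t)+\Lambda h$, and

$$
(\psi+\Lambda h-\xi^m)_+\ge(\psi-\xi^m)_++\Lambda h\,\mathbf 1_{\{\xi<\ell\}}\qquad\text{for }\xi\ge0 .
$$

Integrating over $\xi>u^-$ and subtracting $H$ gives

$$
\begin{aligned}
H^--H&\ge\int_{u^-}^{u}(\psi-\xi^m)_+\,d\xi+\Lambda h\,(\ell-u^-)_+\\
&\ge w\,(u-u^-)+\Lambda h\,(\ell-u^-)_+ .
\end{aligned} \tag{4}
$$

The last inequality holds for either order of $u$ and $u^-$, because the integrand is nonincreasing in $\xi$ and equals $w$ at $\xi=u$.

Let $W=w\mathbf 1_{\{t>s\}}$, extended by zero, and put

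$$
\varphi_h(x,t)=\frac1h\int_t^{t+h}W(x,\sigma)\,d\sigma .
$$

This is a nonnegative $H^1$ function supported in $K_{s/2}$, so it is admissible in (1). By a shift in time, (4), and $E\ge0$,

$$
\begin{aligned}
-\iint u\,\partial_t\varphi_h
&=\int_s^1\!\!\int_Bw\,\frac{u-u^-}{h}\\
&\le\int_s^1\frac{E(t-h)-E(t)}h\,dt-\Lambda\int_s^1\!\!\int_B(\ell-u^-)_+\\
&\le\frac1h\int_{s-h}^sE(t)\,dt-\Lambda\int_s^1\!\!\int_B(\ell-u^-)_+ .
\end{aligned}
$$

As $h\to0$, we have $u^-\to u$ in $L^1(K_s)$ and $\nabla\varphi_h\to\nabla W$ in $L^2$. Thus (1) yields

$$
0\le E(s)+\int_s^1\!\!\int_B\big(\nabla u^m\cdot\nabla w-\Lambda g\big). \tag{5}
$$

Now $\nabla u^m=\nabla\psi-\nabla w$ almost everywhere on $\{w>0\}$, and $\nabla w=0$ almost everywhere else. Since $\Delta\psi=-2N$, integration by parts and (3) give, for almost every $t$,

$$
\int_B\nabla u^m\cdot\nabla w=2N\int_Bw-\int_B|\nabla w|^2\le2Nm\int_Bg-\int_B|\nabla w|^2 .
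$$

Because $\Lambda=2Nm+1$, inserting this in (5) gives $0\le E(s)-Y(s)$.

**Step 2: $Y(\tau)=0$.**

The conjugate exponent of $q=2+4/N$ is $q'=\frac{2N+4}{N+4}$, and $g^{q'}\le g$ by (3). Step 1, (3), and the Hölder and Sobolev inequalities show that, at almost every time,

$$
Y\le E\le\|w\|_{L^q(B)}\|g\|_{L^{q'}(B)}\le S\,D^{\frac12}D^{\frac1{q'}}=S\,D^{\frac{N+3}{N+2}} . \tag{6}
$$

Suppose that $Y(\tau)>0$. On $(0,\tau]$ the function $Y$ is then positive and locally absolutely continuous, with $Y'=-D$. By (6), almost everywhere on this interval,

$$
-\Big(Y^{\frac1{N+3}}\Big)'=\frac{D\,Y^{-\frac{N+2}{N+3}}}{N+3}\ \ge\ \kappa:=\frac{S^{-\frac{N+2}{N+3}}}{N+3}.
$$

Integrating from $s$ to $\tau$ gives $Y(s)>\kappa^{N+3}(\tau-s)^{N+3}$ for $0<s<\tau$. Therefore, by (3) and Step 1,

$$
\int_0^\tau\!\!\int_B(1-u)_+\ \ge\ \int_0^\tau E\ \ge\ \int_0^\tau Y\ >\ \frac{\kappa^{N+3}}{N+4}\,\tau^{N+4}.
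$$

With $c=\kappa^{N+3}/(N+4)$, this contradicts (2). Hence $Y(\tau)=0$. So $g=0$, and thus $u^m\ge\psi$, almost everywhere in $B\times(\tau,1)$. ∎

## 3. Proof of the theorem

For $a,b\ge0$ we have $|a-b|\le|a^m-b^m|^{1/m}$. By Jensen's inequality, a Lebesgue point of $u^m$ is therefore also a Lebesgue point of $u$.

So let $z$ be a Lebesgue point of $u$, and put $k=u(z)<\infty$. After a translation, $z=0$. An essential infimum is at most the corresponding mean, so $u_*(0)\le k$. It remains to prove $u_*(0)\ge k$, and we may assume $k>0$. From now on we use only that

$$
r^{-N-2}\iint_{Q_r^-(0)}(k-u)_+\longrightarrow0\qquad\text{as }r\to0 . \tag{7}
$$

Fix $\tau>0$ with $2\tau<\min\{1,k^{m-1}\}$. For small $r$, a change of variables in (1) shows that

$$
u_r(x,t)=\frac1k\,u\big(rx,\ k^{1-m}r^2(t-2\tau)\big)
$$

is a weak supersolution in $Q$. This change of variables maps $B\times(0,\tau)$ into $Q_r^-(0)$, so

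$$
\int_0^\tau\!\!\int_B(1-u_r)_+\le k^{-m}r^{-N-2}\iint_{Q_r^-(0)}(k-u)_+ .
$$

By (7), we can fix $r$ so small that $u_r$ satisfies (2). The lemma gives $u_r^m\ge\psi$ almost everywhere in $B\times(\tau,1)$. This set is a neighbourhood of $(0,2\tau)$, the point that corresponds to the origin in the original variables. Since $\psi$ is continuous,

$$
u_*(0)^m\ge k^m\,\psi(0,2\tau)=k^m(1-2\Lambda\tau).
$$

Letting $\tau\to0$ gives $u_*(0)\ge k$, as required.

By Lebesgue's theorem, $u=u_*$ almost everywhere. Finally, $u_*$ is lower semicontinuous: if $u_*(z)>\lambda$, then $u\ge\lambda$ almost everywhere in an open neighbourhood of $z$, and so $u_*\ge\lambda$ throughout that neighbourhood. ∎

## 4. Remarks

**The past determines $u_*$ everywhere.** Section 3 shows that (7) implies $u_*(0)\ge k$ for any $k>0$, whether or not the origin is a Lebesgue point. Condition (7) holds trivially if $u\ge k$ almost everywhere in some $Q_r^-(0)$. Since also $Q_r^-\subset Q_r$, we obtain

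$$
u_*(z)=\lim_{r\to0}\ \operatorname*{ess\,inf}_{Q_r^-(z)}u\qquad\text{for every }z\in\mathcal O .
$$

This property is known from [KL] and [L]. Here it needs no further estimate.

**Why the iteration disappears.** The two nonconstant terms of $\psi$ have separate roles. The term $-|x|^2$ gives $w$ compact support in space, so no cutoff is needed. The term $-\Lambda t$ absorbs the cost of this localization and leaves an extra dissipation $\int_B g$. That dissipation is linear in the deficit, which makes the exponent in (6) larger than one and forces extinction in finite time. The degeneracy at $u=0$ needs no special treatment, because only an upper bound for the derivative of $\xi^m$ is used.

**Scope.** The argument proves the theorem of [AL] in full. Liao's result is more general: it covers signed supersolutions, all $m>0$, and doubly nonlinear equations with measurable coefficients. I do not claim those extensions. The proof above uses $u\ge0$, the Lipschitz bound in (3), and an integration by parts against $\nabla\psi$.

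**Origin of the ideas.** The individual devices have precedents.

* For a constant level in place of $\psi$, the function $H$ is the usual energy density, used in [AL] and [L]. Handling time differences by convexity, as in (4), goes back to Alt and Luckhaus [AltL].
* Step 2 is the classical energy method for finite-time extinction; see [ADS].
* Truncation at levels depending on space or on time is used inside De Giorgi iterations for nonlocal equations; see, for example, [CCV] and [CN].
* Differential inequalities appear in regularity theory in the work of Nash [N]. Tilli [T] used one in place of De Giorgi's iteration for elliptic equations.
* Deducing semicontinuity from an integral-to-pointwise estimate at a Lebesgue point follows [K], [AL] and [L].

To my knowledge, combining these devices through a descending paraboloid to prove the theorem without iteration is new.
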